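# Interval graph limits: all representing measures, a canonical one, and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis, Holmes and Janson proved that every limit of interval graphs is represented by a probability measure on intervals. We determine all measures that represent a given limit, and give explicit conditions satisfied by exactly one of them. This solves their problem of finding a canonical representation. We also show that their representation map is generically two-to-one but has no continuous local section. Finally, we prove a stability theorem with optimal exponent 1/2.

## 1. Background and what is new

Let $S=\{[a,b]:0\le a\le b\le1\}$, and let $\mathcal P$ be the space of probability measures on $S$ with the weak topology. For $\mu\in\mathcal P$, let $\mu_L,\mu_R$ be the laws of the left and right ends. Let $\Gamma_\mu$ be the graph limit defined by the kernel $\mathbf 1\{I\cap J\ne\emptyset\}$ on $(S,\mu)$. Write $\mathcal I_\infty$ for the space of interval graph limits, $\lambda$ for Lebesgue measure, and
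$$\mathcal M=\{\mu\in\mathcal P:\mu_L+\mu_R=2\lambda\}.$$

The main theorem of Diaconis, Holmes and Janson [4, Theorem 3.1] says that $\mu\mapsto\Gamma_\mu$ is a continuous surjection $\mathcal M\to\mathcal I_\infty$. The same holds with the normalization $\mu_L=\lambda$ or $\mu_R=\lambda$. These maps are not injective, and [4, Problem 8.4] asks for conditions that single out a unique representing measure.

The best related results I know are the following.

- The fibres are characterized in [4, Corollary 8.2] by the existence of an unspecified coupling, essentially (F1) below.
- Janson [9] determined the fibres, and found a unique representation, for limits of interval *orders*. An order records which of two disjoint intervals is on the left. The graph loses this information.
- Coregliano and Razborov [3, §7.4] revisited the existence theorem in a general framework.
- Representations of a *finite* interval graph are described by the PQ-trees of Booth and Lueker [2]. Fiori-Carones and Marcone [7] extended Fishburn's criterion for unique orderability to infinite graphs, with no measure present.

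To my knowledge, the following results are new.

1. A complete invariant of $\Gamma_\mu$, and an explicit construction of every measure representing it (Theorem 1).
2. An explicit subset of $\mathcal M$ on which the surjection of [4] is a **bijection** (Theorem 2). This solves Problem 8.4.
3. Generic uniqueness up to reflection, and the impossibility of a continuous choice of representative (Theorem 3).
4. A uniform stability estimate, optimal up to a logarithmic factor (Theorem 4).

**Conventions and quoted facts.** A random interval is a measurable map $x\mapsto I_x=[L_x,R_x]$ on a standard probability space $(\Omega,\mathbb P)$. "Almost every pair" refers to $\mathbb P\otimes\mathbb P$. A *point-interval* has two equal ends. Intervals $[a,b]$ and $[c,d]$ *cross* if $a<c<b<d$ or $c<a<d<b$.

If $\mu\in\mathcal M$, a randomly chosen end of a random interval is uniform. Hence almost every pair has no common end, and is disjoint, nested or crossing.

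Besides the main theorem of [4], we use two facts from that paper.

**(F1)** [4, Theorem 8.1] $\Gamma_\mu=\Gamma_\nu$ if and only if there are random intervals $I,I'$ on one space, with laws $\mu,\nu$, such that $I_x\cap I_y\neq\emptyset\iff I'_x\cap I'_y\ne\emptyset$ for almost every pair.

**(F2)** [4, Lemma 4.1] The number $\omega(\mu)=\sup_u\mu\{I:u\in I\}$ depends only on $\Gamma_\mu$.

## 2. Definitions and statements

### 2.1 Normal form

For $\mu\in\mathcal P$, let $F$ be the distribution function of $\frac12(\mu_L+\mu_R)$. Let $U,V$ be uniform on $[0,1]$, independent of each other and of $[L,R]\sim\mu$. Define $\mu^*$ to be the law of
$$\big[F(L-)+\tfrac12U\mu_L\{L\},\ F(R)-\tfrac12V\mu_R\{R\}\big].$$
This replaces each end by its rank, placing left ends first at ties. Thus $\mu^*\in\mathcal M$ and $\Gamma_{\mu^*}=\Gamma_\mu$. If $\mu\in\mathcal M$, then $\mu^*=\mu$.

For $\mu\in\mathcal M$, a *left run* is a component of $(0,1)\setminus\operatorname{supp}\mu_R$, and a *right run* is a component of $(0,1)\setminus\operatorname{supp}\mu_L$. Moving ends within their runs almost surely changes no comparison between a left end and a right end. It therefore preserves the graph limit.

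Call $\mu\in\mathcal M$ **normal** if, for almost every pair with $L_x<L_y<R_x<R_y$,
$$\mu_R(L_x,L_y)>0\quad\text{and}\quad\mu_L(R_x,R_y)>0.$$
Equivalently, almost every pair with left ends in a common left run, or right ends in a common right run, is nested. This is an analogue of Hsu's normalized models [8].

The *normal form* $\mu^\circ$ of $\mu\in\mathcal P$ is obtained from $\mu^*$ in two steps.

1. Within each left run, redistribute the left ends, keeping their law, so that $L$ decreases as $R$ increases.
2. Within each right run, redistribute the right ends, keeping their law, so that $R$ decreases as $L$ increases.

Both steps use the decreasing coupling of two atomless laws. Step 2 changes the order of two right ends only if they share a run, and such pairs end up nested. So $\mu^\circ$ is normal, has the marginals of $\mu^*$, and represents $\Gamma_\mu$.

### 2.2 The invariant

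Let $I$ have law $\mu\in\mathcal M$. Define
$$\phi:[0,1]\to L^1(\Omega),\qquad\phi(u)=\mathbf 1\{u\in I\}.$$
This map is 2-Lipschitz, and $\phi(0)=\phi(1)=0$. Write $u\sim v$ if $\phi(u)=\phi(v)$. The image $T$ of $\phi$ is homeomorphic to $[0,1]/{\sim}$. Its *root* is $o=\phi(0)$.

The *chord* of $[a,b]$ is the unordered pair $\{\phi(a),\phi(b)\}$, together with a flag recording whether $a=b$. Let $\chi$ be the law of the chord of $I$. The **cactus** of $\mu$ is
$$\mathsf T(\mu)=(T,o,\chi).$$
An *isomorphism* of cacti is a homeomorphism preserving the root and the chord law. Note that $\chi$ determines the measure $m=\phi_*\lambda$ on $T$.

### 2.3 Nodes and rearrangements

A *block* is an interval $[s,t]$ with $s<t$ and $s\sim t$. Equivalently, it is almost surely not crossed by $I$. Since crossing is an open condition, a block crosses no member of $\operatorname{supp}\mu$.

Each $\sim$-class $K$ is closed. Write $\hat K$ for its convex hull, and call $K$ *big* if it has at least three points. A *gap* of $K$ is a block $[s,t]$ with $K\cap[s,t]=\{s,t\}$. A gap is *thin* if it is a limit of blocks contained in its interior.

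There are three kinds of **nodes**, each divided into **parts**. The names follow [2].

- A *P-node* is the hull of a big class $K$. Its parts are the gaps of $K$ and the remaining points of $K$, as singletons.
- A *Q-node* is a gap $[s,t]$ that is not thin. Its parts are the maximal hulls $\hat K\subset(s,t)$, which may be singletons.
- A *thin gap* $[s,t]$ has the parts $\{s\},(s,t),\{t\}$.

Let $X$ be $[0,1]$ with the ends of all P-nodes, Q-nodes and their nondegenerate parts removed. Lemma 5 shows that only countably many points are removed. It also shows that any two points of $X$ lie in different parts of exactly one node. We say that this node *decides* the pair.

A **rearrangement** of a normal measure $\mu$ is specified by three arbitrary choices.

**(Q)** At each Q-node, keep or reverse the order of the parts.

**(P)** At each P-node, choose a Borel linear order of the parts.

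**(D)** Choose a Borel function $\theta:T\to[0,1]$.

Thin gaps keep the order of their parts. For $u,v\in X$, put $u\prec v$ if the part of $u$ precedes the part of $v$ in the deciding node.

If $I$ is a point-interval in a two-point class $\{s<t\}$, move it to $s$ with probability $\theta(\phi(s))$, and to $t$ otherwise. Leave all other intervals unchanged. Call the result $[\tilde L,\tilde R]$, and let $\tilde\lambda$ be the law of a randomly chosen end of it. Put
$$g(u)=\tilde\lambda\{v\in X:v\prec u\}.$$
The rearrangement is the law of the interval with ends $g(\tilde L)$ and $g(\tilde R)$.

**Theorem 1 (classification).** *For all $\mu,\nu\in\mathcal P$, the following are equivalent.*

1. *$\Gamma_\mu=\Gamma_\nu$.*
2. *$\mathsf T(\mu^\circ)$ and $\mathsf T(\nu^\circ)$ are isomorphic.*
3. *$\nu^\circ$ is a rearrangement of $\mu^\circ$.*

*Moreover, every choice of (Q), (P) and (D) produces a normal measure.*

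The choices (P) and (Q) are the analogues of the finite PQ-tree operations. They do not suffice. For Borel $\theta:[0,1]\to[0,1]$, put
$$a(t)=\tfrac t4+\tfrac12\int_0^t\theta,\qquad b(t)=a(t)+1-t.$$
Choose $t$ uniformly, and take $[a(t),b(t)]$, $\{a(t)\}$ or $\{b(t)\}$ with respective probabilities $\frac12$, $\frac12\theta(t)$ and $\frac12(1-\theta(t))$. These normal measures all represent the same limit, and none has a P-node or a Q-node. A similar left-right randomization occurs for limits of plane trees in [6].

### 2.4 The canonical measure

For a node $B$, let $\mu_B$ be the law of $I$ conditioned on $I\subset B$, rescaled to $[0,1]$. Enumerate the finite graphs as $G_1,G_2,\dots$, and let $t(G_i,\cdot)$ denote homomorphism density. The *key* of $B$ is
$$\big(|B|,\ t(G_1,\Gamma_{\mu_B}),\ t(G_2,\Gamma_{\mu_B}),\dots\big).$$
Keys are compared lexicographically. Every nondegenerate part of a P- or Q-node is itself a node, and so has a key.

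The *outline* of a Q-node $B$ consists of the following data, translated so that the midpoint of $B$ is $0$:

- the restriction of $\mu$ to intervals whose ends are singleton parts of $B$;
- the nondegenerate parts of $B$, each labelled by its key.

Reflection in $0$ gives the *mirror outline*. Fix a linear order on outlines. For example, list the moments of the measure and the positions and keys of the parts according to a fixed scheme, and compare lexicographically.

Call a normal measure **canonical** if it satisfies three conditions.

**(CQ)** The outline of each Q-node is at least its mirror outline.

**(CP)** In each P-node, the gaps are placed end to end, starting at the left end, in nonincreasing order of keys.

**(CD)** Almost every point-interval in a two-point class lies at the left point of the class.

These conditions refer only to the measure itself, and not to other representatives of its limit.

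**Theorem 2 (canonical representation).** *The map $\mu\mapsto\Gamma_\mu$ is a bijection from the canonical measures onto $\mathcal I_\infty$.*

Applying the distribution function of $\mu_L$, or of $\mu_R$, to both ends gives canonical representatives in the other two normalizations of [4].

### 2.5 Rigidity and stability

Let $\check\mu$ be the image of $\mu$ under $[a,b]\mapsto[1-b,1-a]$.

**Theorem 3 (rigidity).**

1. *Suppose that $\mu\in\mathcal M$ has no runs and no block other than $[0,1]$. Then the only measures in $\mathcal M$ representing $\Gamma_\mu$ are $\mu$ and $\check\mu$. This applies whenever $\operatorname{supp}\mu=S$.*
2. *For all $\mu$ in a dense $G_\delta$ subset of $\mathcal M$, the fibre through $\mu$ has exactly two elements.*
3. *The map $\mathcal M\to\mathcal I_\infty$ has no continuous section over any nonempty open set.*

Let $d$ be the Kolmogorov distance,
$$d(\mu,\nu)=\sup_{a,b}|\mu(L\le a,R\le b)-\nu(L\le a,R\le b)|.$$
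It metrizes the weak topology on $\mathcal M$. The cut distance $\delta_\square(\Gamma_\mu,\Gamma_\nu)$ is the infimum, over couplings, of $\|W-W'\|_\square$. Here $W,W'$ are the two intersection kernels, and $\|\Delta\|_\square=\sup_{A,B}|\int_{A\times B}\Delta|$.

**Theorem 4 (stability).** *There is an absolute constant $C$ with the following property. Let $0<\delta\le\frac12$, and let $\mu,\nu\in\mathcal M$ satisfy $\delta_\square(\Gamma_\mu,\Gamma_\nu)\le\delta$. Then there are $\mu',\nu'\in\mathcal M$ with $\Gamma_{\mu'}=\Gamma_{\nu'}$ and*
$$d(\mu,\mu')+d(\nu,\nu')\le C\sqrt\delta\,\log^2(1/\delta).$$
*For every such $\delta$, there are $\mu,\nu$ for which the left side cannot be made smaller than $\frac12\sqrt\delta$.*

So measures with nearby limits are close to a pair related as in Theorem 1. I do not know whether the logarithmic factor can be removed.

## 3. The structure of nodes

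Fix $\mu\in\mathcal M$. If $u<v<w$, then $\phi(u)\phi(w)\le\phi(v)$. It follows that $\sim$ is *noncrossing*:
$$s<u<t<v,\quad s\sim t,\quad u\sim v\quad\Longrightarrow\quad s\sim u.\tag{1}$$
Indeed, $\phi(s)\le\phi(u)\le\phi(t)$.

Consequently the interior of a gap is a union of classes. The hulls of two distinct classes are either disjoint, or one lies in the interior of a gap of the other class.

**Lemma 5.**

1. *The parts of a Q-node partition its interior.*
2. *There are only countably many P-nodes and Q-nodes. Hence $[0,1]\setminus X$ is countable.*
3. *If two distinct nodes have a common point in $X$, then one lies in a single part of the other.*
4. *Two distinct points of $X$ are decided by exactly one node.*

*Proof.* (1) Let $[s,t]$ be a Q-node and $u\in(s,t)$. The hulls in $(s,t)$ that contain $u$ form a nonempty chain. The closure $[a,b]$ of their union satisfies $a\sim b$. If $a=s$ or $b=t$, then $[a,b]=[s,t]$, because $[s,t]$ is a gap. This would make the gap thin. So $[a,b]\subset(s,t)$, and the hull of the class of $a$ is the unique maximal hull containing $u$.

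(2) For a big class, choose members $a<b<c$ and rationals $r_1\in(a,b)$ and $r_2\in(b,c)$. By the noncrossing property, different classes receive different pairs $(r_1,r_2)$.

A Q-node is the shortest block containing two rational interior points sufficiently close to its ends. So Q-nodes are countable too.

(3) If the ends of both nodes belong to one class, this follows from the definitions. Otherwise, the hull belonging to one node lies in the interior of a gap $A$ of the other node's class. That other node is then $A$ itself, or the P-node having $A$ as a part. In each case the hull lies in a single part.

(4) Uniqueness follows from (3). For existence, let $u<v$ be in $X$. By compactness there is a shortest block $[s,t]\supset[u,v]$. Let $K$ be the class of $s$.

If $K$ meets $(s,t)$, then by minimality it meets $(u,v)$, and the P-node $\hat K$ decides the pair. Otherwise $[s,t]$ is a gap. If it is thin, minimality prevents both points from being interior. If it is a Q-node, both points are interior, and minimality puts them in different parts. ∎

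**Lemma 6.** *Almost surely, $I=[a,b]$ is of one of three types:*

- *a point-interval;*
- *a thin gap, with $\{a,b\}$ an entire class;*
- *an interval for which $\{a\}$ and $\{b\}$ are distinct parts of one Q-node.*

*Proof.* Almost surely $I\in\operatorname{supp}\mu$ and $a,b\in X$. Suppose $a<b$. No block contains one of $a,b$ in its interior while omitting the other.

Let $B$ decide $\{a,b\}$. If the part containing $a$ were nondegenerate, it would contain such a block. If $\{a\}$ were a part of a P-node, then $a\in X$ would be a limit of its class from both sides, again giving such a block. The same holds for $b$.

So $\{a\}$ and $\{b\}$ are parts of a Q-node or of a thin gap. In the latter case their class is not big, since $a\in X$. ∎

In particular, a nondegenerate interval is almost surely determined by its chord. Also, the ends lying in a big class almost surely belong to point-intervals.

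**Lemma 7.** *An isomorphism $h:\mathsf T(\mu)\to\mathsf T(\nu)$ matches the classes, preserving their Lebesgue measure and whether they have one, two, or more points. It induces a bijection $B\mapsto B'$ of nodes that preserves kind and length. It matches the gaps of corresponding P-nodes. It also matches the parts of corresponding Q-nodes, either preserving or reversing their order.*

*Proof.* We recover these objects from $(T,o,m)$. For $p\in T$, let $K_p=\phi^{-1}(p)$.

The complement of $K_p$ is the disjoint union of the interiors of its gaps and the set $[0,1]\setminus\hat K_p$. Each of these sets is open, is a union of classes, and has connected image. For the last set we use $0\sim1$. Hence the interiors of the gaps are exactly the preimages of the components of $T\setminus\{p\}$ that do not contain $o$. Call these components the *branches* at $p$.

A gap with branch $D$ has length $m(D)$, and $\lambda(K_p)=m\{p\}$. The class $K_p$ is big exactly when $m\{p\}>0$ or there are at least two branches at $p$. Otherwise its size is one plus the number of branches.

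Let $T_p$ be the union of $\{p\}$ and its branches, so that $\hat K_p=\phi^{-1}(T_p)$. A gap $[s,t]$ with branch $D$ is thin exactly when $\sup_{q\in D}m(T_q)=m(D)$. Otherwise its parts correspond to the maximal sets $T_q$ with $q\in D$. Let $\Lambda$ be the set of these points $q$.

Define $r:[s,t]\to T$ to be $q$ on the part $\hat K_q$, and $\phi(s)$ at $s$ and $t$. This map is obtained from the Lipschitz map $\phi$ by making it constant on disjoint intervals at whose ends it takes equal values. So $r$ is continuous.

If $q\in\Lambda$ and $\hat K_q=[a,b]$, then
$$\Lambda\setminus\{q\}=r((s,a))\sqcup r((b,t)).$$
Both sets are connected. Both are relatively closed, being the traces of the compact sets $r([s,a])$ and $r([b,t])$. So the topology of $\Lambda$ determines which parts lie between which. Betweenness determines a linear order up to reversal. ∎

## 4. Proof of Theorem 1

We may assume that $\mu$ and $\nu$ are normal. Primes denote objects belonging to the second random interval.

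Put $N_x=\{z:I_z\cap I_x\ne\emptyset\}$, and compare subsets of $\Omega$ modulo null sets. If $I_x$ and $I_y$ intersect, then
$$\mathbb P(N_x\setminus N_y)=\mu_R[L_x,L_y)+\mu_L(R_y,R_x],\tag{2}$$
where an interval with reversed ends is empty. Thus a measure in $\mathcal M$ is normal exactly when almost every crossing pair has incomparable neighbourhoods.

### (1) implies (2)

Take $I,I'$ as in (F1). They have the same neighbourhood $N_x$ for almost every $x$.

**Step 1: making the coupling preserve containment.** By normality, for almost every intersecting pair, crossing is equivalent to incomparability of $N_x$ and $N_y$. Also $N_x\subsetneq N_y$ forces $I_x\subset I_y$. The same statements hold for $I'$.

It remains to treat *twins*, meaning intersecting pairs with $N_x=N_y$. By (2), these are, up to a null set, the pairs sharing both a left run and a right run. So the twin relation is $\bigcup_j C_j\times C_j$ for countably many disjoint sets $C_j$ of positive measure. The relation determines these sets, so they are the same for $I$ and $I'$.

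Within $C_j$, almost every pair is nested in both representations. Recouple $I$ and $I'$ on each $C_j$, keeping their conditional laws, so that $R'$ increases with $R$. This only moves ends within runs, so adjacency is still preserved.

Now $I$ and $I'$ agree on disjointness, crossing and containment for almost every pair. Since a random end is uniform,
$$|I_x|=\mathbb P\{y:I_y\subset I_x\}+\tfrac12\mathbb P\{y:I_y\text{ crosses }I_x\}.$$
Hence $|I_x|=|I'_x|$ almost surely.

**Step 2: recovering the two ends.** Let $A_x^-$ and $A_x^+$ be the sets of $y$ for which $I_y$ crosses $I_x$ on the left and on the right, respectively. Then
$$N_y\setminus N_x=\begin{cases}\{w:L_y\le R_w<L_x\},&y\in A_x^-,\\ \{w:R_x<L_w\le R_y\},&y\in A_x^+.\end{cases}$$
By normality, these sets almost always have positive measure. Two sets from the same side are nested, and two from opposite sides are disjoint.

Therefore, for almost every $x$ and almost all $y,z$ crossing it,
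$$y,z\text{ cross on the same side}\iff\mathbb P\big((N_y\cap N_z)\setminus N_x\big)>0.$$
So the unordered pair $\{A_x^-,A_x^+\}$ is the same for $I$ and $I'$. This includes the cases in which one or both sets are null.

The functions $\phi(L_x)$ and $\phi(R_x)$ are the indicators of $\{y:I_y\supset I_x\}\cup A_x^-$ and $\{y:I_y\supset I_x\}\cup A_x^+$. Consequently,
$$\{\phi(L_x),\phi(R_x)\}=\{\phi'(L'_x),\phi'(R'_x)\}\quad\text{for almost every }x.$$
Thus $\phi_*\lambda=\phi'_*\lambda$ as measures on $L^1(\Omega)$. Their supports are $T$ and $T'$, so $T=T'$. Both roots are $0$, and the chords agree almost surely. The identity is the required isomorphism.

### Rearrangements are normal, and (3) implies (1)

Fix choices (Q), (P) and (D).

We first show that $\prec$ is a linear order. The nodes deciding the pairs among three points are nested, by Lemma 5(3). In the largest of these nodes, either the points occupy three different parts, or two share a part and the third does not. Neither case permits a cycle.

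Lemma 5(3) also shows that a point outside a node compares in the same way with all points of that node. So the trace of every node on $X$ is convex for $\prec$. The order is Borel, because it differs from $<$ only on pairs decided by the countably many P- and Q-nodes.

The measure $\tilde\lambda$ is atomless. By symmetry among $n+1$ independent samples, $\int g^n\,d\tilde\lambda=1/(n+1)$ for every $n$. Hence $g_*\tilde\lambda=\lambda$, and the rearranged interval $I'$ has its law in $\mathcal M$.

Let $[a,b]$ be nondegenerate and of a type listed in Lemma 6, and let $u\in X\setminus\{a,b\}$. Then
$$a<u<b\iff u\text{ lies between }a\text{ and }b\text{ for }\prec.$$
For a thin gap, this holds because the gap is convex with extremes $a,b$. For a Q-node, it holds because the node is convex and its parts are kept in order or reversed.

The map $g$ is weakly increasing for $\prec$, and the ends of $I'$ have atomless laws. A point-interval almost surely misses any fixed point. It follows that
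$$\phi'(g(u))=\phi(u)\quad\text{for every }u\in X.\tag{3}$$

Choice (D) moves ends only within their classes. So (3) and Fubini's theorem show that, for almost every pair, an end of $I_y$ lies in $I_x$ exactly when the corresponding end of $I'_y$ lies in $I'_x$.

Intersection, crossing and length are therefore preserved. The law of $I'$ represents $\Gamma_\mu$, and it is normal by the criterion following (2). By (3), $I$ and $I'$ also have the same chords, so the identity is an isomorphism of their cacti.

### (2) implies (3)

Use an isomorphism $h$ to identify the cacti. Define its *lift* $\gamma:[0,1]\to[0,1]$, with $\phi'\circ\gamma=\phi$, class by class.

- On a class with one or two points, $\gamma$ is the increasing bijection $K_p\to K'_p$.
- On a big class, $\gamma$ is the increasing measure-preserving map $K_p\to K'_p$, defined arbitrarily on a null set.

The map is Borel, since $\min K_p$ and $\max K_p$ are semicontinuous in $p$, and there are countably many big classes.

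For two-point classes, let $\theta(p)$ be the conditional probability under $\nu$ that a point-interval in $K'_p$ lies at its left point. Use this $\theta$ in (D).

We claim that the interval with ends $\gamma(\tilde L),\gamma(\tilde R)$ has law $\nu$. Its chord has the correct law, so it suffices to compare conditional laws given the chord.

- For a nondegenerate interval, they agree by Lemma 6.
- For a point-interval in a singleton class, there is no choice.
- For a point-interval in a two-point class, they agree by the definition of $\theta$.
- For a point-interval in a big class of positive measure, both are uniform on $K'_p$, by Lemma 6.

This proves the claim. In particular, $\gamma_*\tilde\lambda=\lambda$.

Discard a $\tilde\lambda$-null set, consisting of countably many points and null subsets of big classes. By Lemma 7, $\gamma$ then maps distinct parts of each node $B$ into distinct parts of $B'$. It preserves their order at thin gaps, and preserves or reverses it at Q-nodes.

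Order the parts of each P- and Q-node by the positions of the corresponding parts of $B'$, placing discarded singleton parts of P-nodes last. These are admissible choices (P) and (Q). Outside the null set,
$$u\prec v\iff\gamma(u)<\gamma(v).$$
Hence $g(u)=\tilde\lambda\{v:\gamma(v)<\gamma(u)\}=\gamma(u)$ there, and the rearrangement is $\nu$. ∎

## 5. Proof of Theorem 2

Let $\mu$ be normal and let $B$ be a node. Since $B$ is a block, the ends lying in $B$ almost surely belong to intervals contained in $B$. Hence $\mu(I\subset B)=|B|$, and $\mu_B$ is a normal member of $\mathcal M$.

The equivalence relation of $\mu_B$ is the rescaled restriction of $\sim$. So its cactus is $\phi(B)$, rooted at the image of the ends of $B$, with $\chi$ conditioned on chords in $\phi(\operatorname{int}B)$.

An isomorphism between the cacti of two normal measures therefore restricts to isomorphisms at corresponding nodes. By Theorem 1, **it preserves keys**.

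It also **preserves or mirrors the outline of each Q-node**, according as it preserves or reverses the order of the parts. Indeed, in the notation of Lemma 7, the part $\hat K_q$ starts at distance
$$m\Big(\bigcup_{q'\in\Lambda,\ q'\text{ before }q}T_{q'}\Big)$$
from the left end of the node. Once these positions are known, $\chi$ determines the measure in the outline.

### Existence

Start with any normal representative, and make the following choices.

- Take $\theta\equiv1$.
- Reverse exactly those Q-nodes whose mirror outline is larger than their outline.
- At each P-node, list the gaps by nonincreasing key, followed by the singleton parts in their usual order.

The gaps can be listed in this way because only finitely many exceed any given positive length.

By (3), $g$ maps classes and parts to the corresponding ones of the rearranged measure. It is weakly increasing for $\prec$ and sends $\tilde\lambda$ to $\lambda$. So the parts appear in the prescribed order, which gives (CQ) and (CD). In a P-node, all the Lebesgue measure of the big class lies after all the gaps, so the gaps are placed end to end. This gives (CP).

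### Uniqueness

Let $\mu,\nu$ be canonical with $\Gamma_\mu=\Gamma_\nu$, and let $h$ be an isomorphism of their cacti. The nodes need not be well ordered by inclusion, so we correct $h$ at finitely many nodes and then estimate the remaining error.

**Correcting one node.** Let $B$ be a P- or Q-node, and let $\tau:B\to B'$ be the translation.

If $B$ is a P-node, the gaps of $B$ and $B'$ have the same multiset of keys. By (CP), they are arranged identically. If $B$ is a Q-node, the two outlines are equal or mirror images. By (CQ), they are equal.

In both cases, $\tau$ maps parts onto parts and preserves their keys. It also matches the restrictions of $\mu$ and $\nu$ to intervals whose ends are singleton parts. For P-nodes, this last statement follows from Lemma 6.

Let $E$ be $B$ minus the interiors of its parts. Then $\tau$ preserves the equivalence relation on $E$. For a P-node, $E$ is one class. For a Q-node, the only equivalent pairs in $E$ are the ends of a part and the ends of $B$. So $\tau$ induces a homeomorphism $\phi(E)\to\phi'(\tau E)$.

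For each nondegenerate part $A$, the keys of $A$ and $\tau A$ agree. Homomorphism densities determine a graph limit, so Theorem 1 gives an isomorphism $\phi(A)\to\phi'(\tau A)$.

Glue these maps together, and keep $h$ outside $\phi(B)$. The pieces meet only at their roots, where the maps agree. If there are infinitely many parts $A$, the diameters of $\phi(A)$ and $\phi'(\tau A)$ tend to zero. So the resulting bijection is continuous, and hence a homeomorphism.

Almost every interval in $B$ either lies in a nondegenerate part or has both ends in singleton parts. Thus the new map preserves the chord law. It is an isomorphism whose lift preserves the order of the parts of $B$, up to a null set.

**Passing to the limit.** Enumerate the P- and Q-nodes of $\mu$ as $B_1,B_2,\dots$, and fix $k$. Correct $B_1,\dots,B_k$ in order of nonincreasing length. By Lemma 5(3), no correction undoes an earlier one.

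Let $\gamma$ be the lift of the resulting isomorphism. By (CD) for both measures, no point-interval is moved in step (D). So $\gamma$ preserves $\lambda$, and the interval with ends $\gamma(L),\gamma(R)$ has law $\nu$.

Up to a null set, $\gamma$ can reverse a pair only if that pair is decided by some $B_j$ with $j>k$. Since $\gamma(u)=\lambda\{v:\gamma(v)<\gamma(u)\}$,
$$\int_0^1|\gamma(u)-u|\,du\le\sum_{j>k}(\lambda\otimes\lambda)\{(u,v):B_j\text{ decides }\{u,v\}\}=:\varepsilon_k.$$
The sets in the sum are disjoint, so $\varepsilon_k\to0$.

We have coupled $\mu$ and $\nu$ with expected $\ell^1$-distance at most $2\varepsilon_k$, for every $k$. Hence $\mu=\nu$. ∎

## 6. Proof of Theorem 3

We first record that, for $\mu\in\mathcal M$ and $\rho\in\mathcal P$,
$$d(\mu,\rho^*)\le5\,d(\mu,\rho).\tag{4}$$
To see this, put $\eta=d(\mu,\rho)$. The function $F$ used to construct $\rho^*$, and its left limits, are within $\eta$ of the identity. So each end moves by at most $\eta$. The marginals of $\mu$ have densities at most 2, which gives (4).

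(1) Here $\mu^\circ=\mu$. The only node is the Q-node $[0,1]$, and all its parts are singletons. So the only rearrangements are $\mu$ and $\check\mu$.

If $\nu\in\mathcal M$ represents $\Gamma_\mu$, then $\nu^\circ\in\{\mu,\check\mu\}$. Since $\nu$ has the marginals of $\nu^\circ$, it has no runs, and so $\nu=\nu^\circ$.

A measure of full support satisfies the hypotheses, because every nondegenerate interval other than $[0,1]$ crosses some member of $S$.

(2) The measures of full support form a $G_\delta$ subset of $\mathcal M$. It is dense, as one sees by mixing with the uniform law on $S$, which belongs to $\mathcal M$. The condition $\mu\ne\check\mu$ is open, and it is dense by mixing with an asymmetric measure. Apply (1) on the intersection of these two sets.

(3) Suppose that $\sigma$ is a continuous section over a nonempty open set. Let $O\subset\mathcal M$ be the preimage of that set, which is open and nonempty.

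By (1), $\sigma(\Gamma_\mu)\in\{\mu,\check\mu\}$ on a dense subset of $O$. By continuity, this holds throughout $O$. So every fibre in $O$ has at most two elements.

On the other hand, finitely supported measures $\rho$ whose intervals have all ends distinct are dense in $\mathcal P$. Weak convergence to a member of $\mathcal M$ implies convergence in $d$, since its distribution function is continuous. By (4), $O$ contains $\rho^*$ for some such $\rho$.

This $\rho^*$ is a mixture of uniform measures on squares, each contained in the product of a left run and a right run, up to its boundary. Replacing one of these uniform measures by any measure with the same marginals keeps us in the same fibre. That fibre is infinite, a contradiction. ∎

## 7. Proof of Theorem 4

### The lower bound

Put $\eta=\sqrt\delta$. Let $\mu$ be the law of a uniform point-interval. Under $\nu$, with probability $\eta$ take $[u,\eta-u]$ with $u$ uniform on $[0,\eta/2]$. Otherwise take a uniform point-interval in $[\eta,1]$.

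Both measures lie in $\mathcal M$. The limit $\Gamma_\mu$ has no edges, and $\Gamma_\nu$ consists of a clique of mass $\eta$ and isolated vertices. So their cut distance is $\delta$, while $\omega(\mu)=0$ and $\omega(\nu)=\eta$.

Since $\rho\{I:u\in I\}=\rho(L\le u)-\rho(R<u)$, the function $\omega$ is 2-Lipschitz for $d$. If $\Gamma_{\mu'}=\Gamma_{\nu'}$, then (F2) gives $\eta\le2d(\mu,\mu')+2d(\nu,\nu')$.

### The upper bound

By enlarging $C$, we may assume that $\delta$ is small. Put $\ell=\log(1/\delta)$. Choose a coupling $I,I'$ whose kernels satisfy $\|\Delta\|_\square\le2\delta$, where $\Delta=W-W'$. All implied constants below are absolute.

**Step 1: few pairs disagree.** Let $H(x,y)=\mathbf 1\{R_x<L_y\}$, so that $W(x,y)=1-H(x,y)-H(y,x)$. Both kernels are symmetric and $\{0,1\}$-valued, so
$$\varepsilon:=\|\Delta\|_1=\int\Delta(2W-1)=\int\Delta-4\int\Delta H.$$

We use the classical dyadic decomposition of a triangular kernel. Dyadic intervals are taken open on the left. Let $H_j$ indicate that $R_x$ and $L_y$ lie, respectively, in the left and right halves of one dyadic interval of length $2^{1-j}$. Then
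$$\Big\|H-\sum_{j=1}^JH_j\Big\|_1\le2^{1-J}.$$

Each $H_j$ has the form $\sum_i\mathbf 1_{A_i}(x)\mathbf 1_{B_i}(y)$, where the $A_i$ are disjoint and the $B_i$ are disjoint. With independent random signs $\sigma_i$, it is the expectation of
$$\Big(\sum_i\sigma_i\mathbf 1_{A_i}(x)\Big)\Big(\sum_i\sigma_i\mathbf 1_{B_i}(y)\Big).$$
Both factors take values in $\{-1,0,1\}$, so $|\int\Delta H_j|\le4\|\Delta\|_\square$. Taking $J=\lceil\log_2(1/\delta)\rceil$ gives
$$\varepsilon=O(\delta\ell).\tag{5}$$

**Step 2: an accurate weighted sample.** We reweight a random sample by a variant of the self-balancing walk of Alweiss, Liu and Sawhney [1]. See also [5] for the idea of modifying a sample to reduce its discrepancy.

Let $n=2^k$ with $k\ge1$. Let $f(x)$ be the vector of all indicators $\mathbf 1\{I_x\in A\}$ and $\mathbf 1\{I'_x\in A\}$, where $A$ ranges over dyadic rectangles with both sides at least $1/n$. Almost surely $|f|^2=2(k+1)^2$. Since $f$ is nonnegative, the vector
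$$v(x)=\frac{f(x)-\mathbb Ef}{2(k+1)}$$
has mean zero and Euclidean norm at most 1.

Sample $x_1,\dots,x_n$ independently, and put $v_i=v(x_i)$ and $\kappa=1/(16\log(24n^2))$. Define
$$Y_0=0,\qquad w_i=1-\kappa\langle Y_{i-1},v_i\rangle,\qquad Y_i=Y_{i-1}+w_iv_i.$$
We claim that
$$\mathbb Ee^{\langle\xi,Y_i\rangle}\le e^{|\xi|^2/\kappa}\qquad\text{whenever }|\xi|\le\tfrac12.\tag{6}$$

We argue by induction on $i$. Put $t=\langle\xi,v_i\rangle$ and $\xi'=\xi-\kappa tv_i$. Then
$$\langle\xi,Y_i\rangle=t+\langle\xi',Y_{i-1}\rangle,\qquad|\xi'|^2\le|\xi|^2-\kappa t^2.$$
Condition on $v_i$, which is independent of $Y_{i-1}$. The induction hypothesis bounds the left side of (6) by $e^{|\xi|^2/\kappa}\,\mathbb Ee^{t-t^2}$. Since $e^{t-t^2}\le1+t$ for $|t|\le\frac12$, and $\mathbb Et=0$, the claim follows.

For $|z|\le1$, taking $\xi=\pm z/4$ gives
$$\Pr\Big(|\langle z,Y_i\rangle|>\frac1{2\kappa}\Big)\le2e^{-1/(16\kappa)}=\frac1{12n^2}.\tag{7}$$

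Apply (7) to $Y_{i-1}$ with $z=v_i$, for each $i$. Next, each grid rectangle $A=(0,a/n]\times(0,b/n]$, with integers $1\le a,b\le n$, is a disjoint union of at most $k^2$ of our dyadic rectangles. Apply (7) to $Y_n$ and the indicator vector of this union divided by $k$, once for $I$ and once for $I'$.

There are at most $3n^2$ events in total. So, with probability at least $3/4$, all the weights lie in $[\frac12,\frac32]$, and
$$\Big|\sum_iw_i\big(\mathbf 1\{I_{x_i}\in A\}-\mu(A)\big)\Big|\le\frac{k(k+1)}\kappa=O(k^3)$$
for every grid rectangle $A$. The same bound holds for $I'$ and $\nu$.

The total weight is at least $n/2$. Passing from grid rectangles to arbitrary ones costs at most $4/n$. Hence the normalized weighted empirical measures are within $O(k^3/n)$ of $\mu$ and $\nu$ in the distance $d$.

**Step 3: deleting the disagreements.** Call $i<j$ a *bad pair* if $W(x_i,x_j)\ne W'(x_i,x_j)$. By Markov's inequality, with probability at least $1/2$ there are at most $\varepsilon n^2$ bad pairs. Fix a sample for which this bound and the conclusions of Step 2 both hold.

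Delete one index from every bad pair. This removes a fraction at most $3\varepsilon n$ of the total weight. Take $n$ to be a power of 2 within a factor 2 of $\ell/\sqrt\delta$. By (5), this fraction is $O(\sqrt\delta\,\ell^2)$, which is less than 1 for small $\delta$.

Let $\mu_1,\nu_1$ be the normalized weighted empirical measures of the remaining intervals. They come from the same graph with the same vertex weights, so $\Gamma_{\mu_1}=\Gamma_{\nu_1}$. Moreover,
$$d(\mu,\mu_1)+d(\nu,\nu_1)=O\Big(\frac{k^3}n+\varepsilon n\Big)=O\big(\sqrt\delta\,\ell^2\big).$$
By (4), the measures $\mu'=\mu_1^*$ and $\nu'=\nu_1^*$ satisfy the theorem. ∎
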